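\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{The diameter of an elliptical cloud\\ in the whole Gumbel domain of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ independent elliptical vectors whose radius is in the Gumbel domain of attraction and
whose largest axis is multiple. Jammalamadaka and Janson (spherical case) and Demichel, Ferm\'in and
Soulier showed that the diameter of the sample has a Gumbel limit under an additional uniformity
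condition. We remove this condition. The distribution function of the diameter is always uniformly
approximated by an explicit expression involving one integral. We identify all the limit laws along
subsequences, prove that only the Gumbel law can be a limit of the whole sequence, and give a
necessary and sufficient condition for convergence. The condition holds if the auxiliary function is
regularly varying or if the density is log-concave. It fails for some radii whose hazard rate is
arbitrarily close to a constant, and then no normalization gives a non degenerate limit. This
settles a problem of Jammalamadaka and Janson. The results extend to smooth norms and to non
elliptical shapes.
\end{abstract}

AMS Classification (2020): 60D05 60F05 60G70

\section{Introduction}

Let $X,X_1,X_2,\dots$ be independent points of $\R^d$, $d\geq2$, with a common distribution, and let
\[
  D_n=\max_{1\leq i<j\leq n}\|X_i-X_j\|
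\]
be the Euclidean diameter of the first $n$ of them. We take $X$ elliptical: $X=TAW$, where $A$ is an
invertible matrix, $W$ is uniform on the unit sphere $\mathcal S^{d-1}$, and $T\geq0$ is independent
of $W$. Our only hypothesis on $T$ is that it belongs to the max domain of attraction of the Gumbel
law. If $r^*\in(0,\infty]$ is the upper endpoint of $T$, this means that for some auxiliary function
$\psi$,
\begin{equation}\label{eq:mda}
  \lim_{r\uparrow r^*}\frac{\pr(T>r+t\psi(r))}{\pr(T>r)}=\e^{-t},\qquad t\in\R .
\end{equation}

A Gumbel limit for $D_n$ was found by \cite{MR} for standard Gaussian vectors, by \cite{HK} for Kotz
distributions, and by Jammalamadaka and Janson \cite{JJ} for a large class of spherical
distributions. Demichel, Ferm\'in and Soulier \cite{DFS} treated unbounded elliptical vectors and
showed that the answer depends on the multiplicity $k$ of the largest eigenvalue of $A'A$. For $k=1$
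they obtained a non Gumbel limit under (\ref{eq:mda}) alone. For $k\geq2$ they obtained a Gumbel
limit, assuming moreover that for every $K>0$,
\begin{equation}\label{eq:old}
  \lim_{r\to\infty}\ \log\frac r{\psi(r)}\ \sup_{|t|\leq K\log(r/\psi(r))}
  \left|\frac{\psi(r+t\psi(r))}{\psi(r)}-1\right|=0 .
\end{equation}
A hypothesis of the same nature is made in \cite{JJ}. It can fail even when $\psi(r)\to1$, and
\cite[Remark~1.2]{JJ} leaves open the extension of the theorem, in a modified form, to radii which
satisfy (\ref{eq:mda}) but not this hypothesis.

Other work in fixed dimension deals mostly with bounded supports and Weibull type behavior; see
\cite{MM,Sch} and, for the uniform law in an ellipsoid with $k\geq2$, the recent papers \cite{H,HJ}.
Henze and Klatt \cite{HKl} have shown that (\ref{eq:mda}) suffices for the radius of the smallest
ball enclosing a spherical sample to have a limit law, and they point out that the known theorem for
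the diameter requires more. To our knowledge, \cite{JJ,DFS} are still the best results on $D_n$ in
the Gumbel case.

The purpose of this paper is to treat the case $k\geq2$ under (\ref{eq:mda}) alone. The difficulty
can be explained as follows. The largest vector of the sample is unlikely to face another of the few
largest ones. The diameter therefore involves vectors which lie up to about $\log(r/\psi(r))$ units
$\psi(r)$ below the largest norm $r$, and (\ref{eq:mda}) allows $\psi$ to vary over such a range.
This has two effects. Pairs at different depths compete while fluctuating on different scales.
Moreover, one large vector may be far from many deeper ones, so that long pairs occur in clusters,
which is incompatible with the Poisson approximation for the number of pairs used in \cite{JJ,DFS}.
We keep the localization principle of \cite{DFS}, but we count the outer endpoints of the long pairs
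instead of the pairs.

Section~\ref{sec:two} contains the tail estimates for one and two vectors. The main results are in
Section~\ref{sec:diam}. Theorem~\ref{th:approx} gives an explicit uniform approximation of
$\pr(D_n\leq x)$. Theorem~\ref{th:sub} describes all the limits along subsequences.
Theorem~\ref{th:full} shows that a limit of the whole sequence must be Gumbel and characterizes its
existence. Its corollaries give two sufficient conditions, a radius for which there is no limit law,
and a correction to a constant of \cite{DFS}. Thus the extension expected in \cite{JJ} holds for the
example given there, but not in the whole domain of attraction. Section~\ref{sec:gen} deals with
other norms and shapes, and Section~\ref{sec:lemmas} contains the proofs of four lemmas.

\section{The distance between two elliptical vectors}\label{sec:two}

After a rotation and a change of scale, we may assume that
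$A=\mathrm{diag}(\sqrt{\lambda_1},\dots,\sqrt{\lambda_d})$ with
\[
  1=\lambda_1=\dots=\lambda_k>\lambda_{k+1}\geq\dots\geq\lambda_d>0,\qquad 2\leq k\leq d .
\]
Write $X_i=T_iV_i$, where $V=AW$ lies on the ellipsoid $\Sigma=A\mathcal S^{d-1}$.

We use the von Mises representation \cite[Section~1.1]{Res}. Condition (\ref{eq:mda}) holds if and
only if, as $r\uparrow r^*$,
\[
  \pr(T>r)\sim\e^{-H(r)}\to0,\qquad H'=1/\psi,\qquad \psi'(r)\to0,
\]
for a positive, absolutely continuous function $\psi$ on some interval $[r_0,r^*)$. We fix such a
$\psi$. It is equivalent to the mean excess function $\E[T-r\mid T>r]$, it is $o(r)$ and $o(r^*-r)$,
and $\psi(r+t\psi(r))\sim\psi(r)$ locally uniformly in $t$. For each $N$ and $r$ close to $r^*$, we
have $\psi(r+s)\leq\psi(r)+s/N$ for $s\geq0$, hence
\begin{equation}\label{eq:potter}
  \pr(T>r+t\psi(r))\leq C_N(1+t)^{-N}\,\pr(T>r),\qquad t\geq0 .
\end{equation}

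Set $\phi(r)=\sqrt{\psi(r)/r}$,
\[
  c_1=\frac{\Gamma(d/2)}{\Gamma(k/2)}\prod_{j>k}\Big(\frac{2-\lambda_j}{1-\lambda_j}\Big)^{1/2},\qquad
  c_2=\frac{2^{d-2}\Gamma(d/2)}{\sqrt\pi}\prod_{j>k}(2-\lambda_j)^{-1/2},
\]
and define on $[r_0,r^*)$
\[
  p=c_1\phi^{d-k}\e^{-H}/\psi,\qquad Q=c_2\phi^{d-1}\e^{-H}.
\]
The logarithmic derivatives of $p$ and $Q$ are equivalent to $-1/\psi$, so both functions decrease
to zero if $r_0$ is close enough to $r^*$. We extend them continuously to $\R$, by constants on the
left of $r_0$ and by zero on the right of $r^*$, and we put $P(r)=\int_r^\infty p(s)\,\dd s$. Then
$P\sim\psi p$ and $Q/P\sim(c_2/c_1)\phi^{k-1}\to0$. By monotonicity, for $f\in\{p,P,Q\}$ and $K>0$,
\begin{equation}\label{eq:unif}
  \lim_{r\uparrow r^*}\ \sup_{t\geq-K}\left|\frac{f(r+t\psi(r))}{f(r)}-\e^{-t}\right|=0 .
\end{equation}

For $v,v'\in\Sigma$, define
\[
  \Delta(v,v')=2-\|v-v'\|,\qquad \rho(v)=\min_{v'\in\Sigma}\Delta(v,v')\geq0 .
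\]
For $t\geq t'\geq0$ we have $tv-t'v'=t'(v-v')+(t-t')v=t(v-v')+(t-t')v'$. Since $\Sigma$ lies in the
unit ball, the triangle inequality gives, for all $t,t'\geq0$,
\begin{equation}\label{eq:triangle}
  (t\wedge t')\Delta(v,v')\leq t+t'-\|tv-t'v'\|\leq(t\vee t')\Delta(v,v') .
\end{equation}

\begin{lemma}\label{lem:geom}
As $\epsilon\downarrow0$ and $\rho(v)\to0$,
\begin{align}
  \pr(\rho(V)<\epsilon)&\sim c_1\,\epsilon^{(d-k)/2}/\Gamma(1+\tfrac{d-k}2),\label{eq:g1}\\
  \pr(\Delta(v,V)-\rho(v)<\epsilon)&\sim c_2\,\epsilon^{(d-1)/2}/\Gamma(1+\tfrac{d-1}2).\label{eq:g2}
\end{align}
\end{lemma}

The proof, a second order expansion similar to those of \cite{DFS,HJ}, is in
Section~\ref{sec:lemmas}. The next lemma follows by the usual argument for the product of $T$ and a
bounded variable; see \cite{FS} and \cite[Theorem~2.1]{DFS}.

\begin{lemma}\label{lem:tails}
As $r\uparrow r^*$, $\kappa/r\to1$ and $\rho(v)\to0$,
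\begin{align}
  \pr(T-\kappa\rho(V)>r)&\sim P(r),\label{eq:t1}\\
  \pr(T-\kappa\{\Delta(v,V)-\rho(v)\}>r)&\sim Q(r),\label{eq:t2}\\
  \pr(T-\kappa\rho(V)/2>r)&=O(P(r)),\label{eq:t3}\\
  \pr(T_1\wedge T_2>r,\ T_1+T_2-\kappa\Delta(V_1,V_2)>2r)&=O(P(r)Q(r)).\label{eq:t4}
\end{align}
\end{lemma}

\begin{proof}
Given $T>r$, the variable $E=(T-r)/\psi(r)$ converges weakly to a standard exponential variable, and
each of its moments is bounded by (\ref{eq:potter}). If $F(\epsilon)$ denotes the left side of
(\ref{eq:g1}), then
\[
  \pr(T-\kappa\rho(V)>r)=\pr(T>r)\,\E[F(\psi(r)E/\kappa)\mid T>r].
\]
Here $\psi(r)/\kappa\sim\phi^2(r)$, and $F(\epsilon)\leq C\epsilon^{(d-k)/2}$ for all $\epsilon>0$
because $F\leq1$. Uniform integrability gives (\ref{eq:t1}). The proofs of (\ref{eq:t2}) and
(\ref{eq:t3}) are identical. Finally, $\Delta(V_1,V_2)<\epsilon$ implies both $\rho(V_1)<\epsilon$ and
$\Delta(V_1,V_2)-\rho(V_1)<\epsilon$, so this event has probability at most
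$C\epsilon^{(2d-k-1)/2}$. Conditioning on $T_1,T_2$ gives (\ref{eq:t4}).
\end{proof}

\paragraph{Comments} We call $t-\kappa\rho(v)$ the effective radius of the point $tv$. Its tail is
$P$. By (\ref{eq:triangle}) with $t,t'$ close to $\kappa\approx x/2$, a point with effective radius $r$
is at distance more than $x$ from $X$ with probability about $Q(x-r)$.

\section{Limit laws for the Euclidean diameter}\label{sec:diam}

Throughout this section, $k\geq2$ and (\ref{eq:mda}) holds. Let $\chi(m)=1-\e^{-m}$. For real $n>0$
and $x\in\R$, define
\begin{equation}\label{eq:Lambda}
  \Lambda_n(x)=n\int_{x/2}^\infty\chi\big(nQ(x-r)\big)\,p(r)\,\dd r .
\end{equation}
This function is continuous, and it decreases strictly from $\infty$ to $0$ on $(-\infty,2r^*)$. For
$c>0$, let $x_n(c)$ be the solution of $\Lambda_n(x)=c$.

\subsection{A uniform approximation}

\begin{theorem}\label{th:approx}
For every radius $T$ satisfying (\ref{eq:mda}),
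\[
  \lim_{n\to\infty}\ \sup_{x\in\R}\big|\pr(D_n\leq x)-\e^{-\Lambda_n(x)}\big|=0 .
\]
\end{theorem}

\paragraph{Comments} Equivalently, $-\log\Lambda_n(D_n)$ always converges to the standard Gumbel law.
The quantity $\Lambda_n(x)$ approximates the mean number of points with effective radius above $x/2$
which have at least one partner at distance more than $x$. The function $\chi$ accounts for the
clusters. Vertices of large weight play a comparable role for the longest edge of the random graphs
studied in \cite{RS}.

\subsubsection*{Proof of Theorem~\ref{th:approx}}

Call a sequence $\{x_n\}$ \emph{critical} if $\Lambda_n(x_n)$ stays in a compact subset of
$(0,\infty)$. The index may run through any sequence of reals tending to infinity. With a critical
sequence we associate
\[
  u_n=x_n/2,\qquad \pi_n(\dd r)=n\chi(nQ(x_n-r))\,p(r)\,\mathbf 1_{\{r>u_n\}}\,\dd r .
\]

\begin{lemma}\label{lem:crit}
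For a critical sequence, $u_n<r^*$, $u_n\to r^*$, and
\[
  nQ(u_n)\to0,\qquad n^2P(u_n)Q(u_n)\to0,\qquad nP(u_n)\to\infty .
\]
\end{lemma}

\begin{proof}
We have $u_n<r^*$ since $\Lambda_n(x_n)>0$. By monotonicity,
\begin{equation}\label{eq:mono}
  nP(r)\,\chi(nQ(x_n-r))\leq\Lambda_n(x_n),\qquad r\geq u_n .
\end{equation}
Taking $r=u_n$ shows that $u_n\to r^*$ and then, since $Q=o(P)$, that $nQ(u_n)\to0$. Fix $K>0$. By
(\ref{eq:unif}), the $\pi_n$-mass of $(u_n,u_n+K\psi(u_n)]$ is equivalent to $Kn^2P(u_n)Q(u_n)$. As $K$
is arbitrary, $n^2P(u_n)Q(u_n)\to0$. Hence $\Lambda_n(x_n)\leq o(1)+(\e^{-K}+o(1))nP(u_n)$ for each $K$,
which forces $nP(u_n)\to\infty$.
\end{proof}

By monotonicity, it suffices to prove that $\pr(D_n\leq x_n(c))\to\e^{-c}$ for each $c>0$. Write
$x=x_n(c)$ and $u=x/2$.

\medskip\noindent\emph{Step 1: reduction to a Poisson graph.}
Put $\kappa^\pm=(1\pm\phi(u))u$. By (\ref{eq:potter}) with $t=1/\phi(u)$ and $N=d$,
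\begin{equation}\label{eq:trunc}
  n\pr(T>\kappa^+)=o(nQ(u))=o(1).
\end{equation}
We may thus discard the points with $T_i>\kappa^+$. Say that $\xi=(t,v)$ and $\xi'=(t',v')$, with
$t,t'\leq\kappa^+$, are $\kappa$-linked if
\[
  t+t'-\kappa\Delta(v,v')>x .
\]
Since $t+t'>x$ forces $t,t'>\kappa^-$, (\ref{eq:triangle}) shows that $\kappa^+$-linked points are at
distance more than $x$, and that points at distance more than $x$ are $\kappa^-$-linked. So it is
enough to prove, for $\kappa=\kappa^+$ and for $\kappa=\kappa^-$, that the probability of having no link
tends to $\e^{-c}$.

Let $S(\xi)=t-\kappa\rho(v)$. The link condition can be written
\begin{equation}\label{eq:link}
  t'-\kappa\{\Delta(v,v')-\rho(v)\}>x-S(\xi).
\end{equation}
Hence both ends of a link belong to $\Omega=\{t\leq\kappa^+,\ S>\kappa^-\}$, and $\rho(v)\to0$
uniformly on $\Omega$. Let $\nu$ be $n$ times the law of $(T,V)$, restricted to $\Omega$. The total
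variation distance between the binomial law with parameters $(n,q)$ and the Poisson law with mean
$nq$ is at most $q$ \cite{BH}, and here $q\leq\pr(T>\kappa^-)\to0$. We may therefore replace the sample
points in $\Omega$ by a Poisson process with mean measure $\nu$.

\medskip\noindent\emph{Step 2: the graph is bipartite with high probability.}
Split $\Omega$ into $\cO=\{S>u\}$ and $\cI=\{S\leq u\}$. Let $m(\xi)$ be the $\nu$-measure of the set of
points linked to $\xi$. By (\ref{eq:link}), (\ref{eq:t2}) and (\ref{eq:trunc}), we have uniformly
\begin{equation}\label{eq:degree}
  m(\xi)\sim nQ(x-S(\xi))\ \text{ on }\cO,\qquad \epsilon_n:=\sup_{\cI}m=O(nQ(u))\to0 .
\end{equation}
By (\ref{eq:t4}) and Lemma~\ref{lem:crit}, the mean number of links inside $\cO$ is
$O(n^2P(u)Q(u))=o(1)$. Since $\Delta(v,v')\geq\{\rho(v)+\rho(v')\}/2$, every link has an end such that
$t-\kappa\rho(v)/2>u$. By (\ref{eq:t3}), the mean number of links inside $\cI$ is thus
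$O(nP(u))\epsilon_n=o(1)$.

\medskip\noindent\emph{Step 3: the mean number of outer ends.}
By (\ref{eq:t1}) and (\ref{eq:trunc}),
\begin{equation}\label{eq:Stail}
  \nu(S>r)=(1+o(1))\,nP(r)+o(1),\quad\text{uniformly in }r\geq u ;
\end{equation}
for $r>\kappa^+$ both sides are $o(1)$. The function $r\mapsto\mathbf 1_{\{r>u\}}(1-\e^{-nQ(x-r)})$ is
nondecreasing with values in $[0,1]$, so we can integrate (\ref{eq:Stail}) over its level sets.
Together with (\ref{eq:degree}) and the concavity of $1-\e^{-m}$, this gives
\begin{equation}\label{eq:mean}
  \int_\cO(1-\e^{-m})\,\dd\nu=(1+o(1))\Lambda_n(x)+o(1)\to c .
\end{equation}
For $\xi\in\cO$, let $B(\xi)$ be the set of points of $\cI$ linked to $\xi$, and let
$\bar m(\xi)=\nu(B(\xi))$. By Step~2, $\int_\cO(m-\bar m)\,\dd\nu\to0$. Hence
$I_n:=\int_\cO(1-\e^{-\bar m})\,\dd\nu\to c$.

\medskip\noindent\emph{Step 4: inner ends are rarely shared.}
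Let $\xi_i$ be the Poisson points in $\cO$, and let $U=\nu(\bigcup_iB(\xi_i))$. The probability of
having no link between $\cO$ and $\cI$ is $\E[\e^{-U}]$. Since $U\leq\sum_i\bar m(\xi_i)$, it is at
least $\e^{-I_n}$.

For the reverse bound, fix $M\geq1$ and put $h=1\wedge(M/\bar m)$. The numbers
$a_i=h(\xi_i)\mathbf 1_{B(\xi_i)}$ lie in $[0,1]$, so the indicator of $\bigcup_iB(\xi_i)$ is at least
$1-\prod_i(1-a_i)\geq\sum_ia_i-\sum_{i<j}a_ia_j$. Integrating, we get
\[
  U\geq\sum_i\bar m(\xi_i)\wedge M-Y,\qquad Y=\sum_{i<j}h(\xi_i)h(\xi_j)\,\nu(B(\xi_i)\cap B(\xi_j)).
\]
By the definition of $\epsilon_n$,
\[
  \E[Y]=\frac12\int_\cI\Big(\int_\cO h(\xi)\mathbf 1_{\{\xi'\in B(\xi)\}}\,\nu(\dd\xi)\Big)^2\nu(\dd\xi')
  \leq\frac{\epsilon_n}2\int_\cO(\bar m\wedge M)\,\dd\nu\leq\epsilon_nMI_n .
\]
As $U\geq0$, we have $\e^{-U}\leq\exp(-\sum_i\bar m(\xi_i)\wedge M)+Y$. Moreover
$1-\e^{-\bar m\wedge M}\geq(1-\e^{-M})(1-\e^{-\bar m})$. Therefore
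\[
  \e^{-I_n}\leq\E[\e^{-U}]\leq\exp\{-(1-\e^{-M})I_n\}+\epsilon_nMI_n .
\]
Let $n\to\infty$ and then $M\to\infty$. \qed

\subsection{Limits along subsequences}

From now on, the only properties of $\chi$ that we use are that it is increasing and concave, that
$\chi(m)\sim m$ at $0$, and that $\chi(\infty)=1$.

A \emph{partial limit} is a non degenerate weak limit of $(D_n-\alpha_n)/\beta_n$ along a subsequence,
for some $\alpha_n\in\R$ and $\beta_n>0$. Let $\cC$ be the class of distribution functions of the form
\begin{equation}\label{eq:class}
  G(z)=\exp\Big(-\int_{(0,\infty)}\e^{-\theta z}\,\mu(\dd\theta)\Big)\ \text{ for }z>z_0,\qquad
  G(z)=0\ \text{ for }z<z_0,
\end{equation}
where $z_0\in[-\infty,\infty)$ and $\mu$ is a nonzero measure such that the integral is finite for
$z>z_0$.

\begin{theorem}\label{th:sub}
Every partial limit belongs to $\cC$. Conversely, there is a radius $T$ satisfying (\ref{eq:mda}),
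with $r^*=\infty$, for which every element of $\cC$ is a partial limit.
\end{theorem}

\paragraph{Comments}
\begin{itemize}
\item The Gumbel type corresponds to a point mass $\mu$ and $z_0=-\infty$. The class also contains the
  maxima of independent Gumbel variables with different scales, all the Fr\'echet laws
  ($\mu(\dd\theta)=\theta^{a-1}\dd\theta$) and the exponential law ($\mu=\sum_{j\geq1}j^{-1}\delta_j$).
\item The second statement is modeled on Doeblin's universal laws for sums
  \cite[Section~XVII.9]{Fel}. Note that the maximum of the $T_i$ has a Gumbel limit along the whole
  sequence.
\end{itemize}

\subsubsection*{Proof of Theorem~\ref{th:sub}}

Each half of the theorem rests on one lemma.

\begin{lemma}\label{lem:shift}
For a critical sequence, uniformly in $h\geq0$,
\[
  \Lambda_n(x_n+h)=\int\e^{-h/\psi(r)}\,\pi_n(\dd r)+o(1).
\]
\end{lemma}

\begin{proof}
A translation gives $\Lambda_n(x_n+h)=n\int_{u_n-h/2}^\infty\chi(nQ(x_n-r))\,p(r+h)\,\dd r$. The range
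$r\leq u_n$ contributes at most $n^2Q(u_n)P(u_n)=o(1)$. On the range $r>u_n$, apply (\ref{eq:unif}) to
$p$.
\end{proof}

Let $g$ be an even function on $\R$ with values in a compact subset of $(0,\infty)$. Define $y_g$ by
$\int_0^{y_g}g=(k-1)/4$ and, with $\sigma=(k+3-2d)/2$, put
\[
  G_g(z)=\exp\Big(-\int_0^{y_g}\e^{-zg(y)}g^\sigma(y)\,\dd y\Big/\int_0^{y_g}g^\sigma(y)\,\dd y\Big).
\]

\begin{lemma}\label{lem:window}
Let $r^*=\infty$, let $g$ be continuous, and let $u_j\to\infty$ be such that, locally uniformly in
$y\in\R$,
\[
  1/\psi(u_j+y\log u_j)\to g(y),\qquad H(u_j+y\log u_j)+H(u_j-y\log u_j)-2H(u_j)\to0 .
\]
Then $D_{n_j}-2u_j$ converges weakly to $G_g$ for some integers $n_j\to\infty$.
\end{lemma}

This lemma is proved in Section~\ref{sec:lemmas}.

Let $G$ be a partial limit with left endpoint $z_0$, and let $\Lambda=-\log G$. By
Theorem~\ref{th:approx}, $\Lambda_n(\alpha_n+\beta_nz)\to\Lambda(z)$ at continuity points, along the
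subsequence. Let $z_1$ be a continuity point with $0<G(z_1)<1$. Then $x_n=\alpha_n+\beta_nz_1$ is
critical. The images of $\pi_n$ under $r\mapsto\beta_n/\psi(r)$ have a weak limit point $\mu_1$ on
$[0,\infty]$, and Lemma~\ref{lem:shift} gives
\[
  \Lambda(z_1+z)=\int_{[0,\infty)}\e^{-\theta z}\mu_1(\dd\theta),\qquad z>0 .
\]
Since $\Lambda(\infty)=0$, $\mu_1$ has no mass at $0$. Thus the formula in (\ref{eq:class}) holds for
$z>z_1$, with $\mu(\dd\theta)=\e^{\theta z_1}\mu_1(\dd\theta)$. By uniqueness of Laplace transforms,
$\mu$ does not depend on $z_1$. Letting $z_1\downarrow z_0$ shows that $G\in\cC$.

For the converse, let $\mathcal G$ be the set of smooth, positive, even functions equal to $1$ outside
a compact set. Let $\{g_j\}$ list a countable subset of $\mathcal G$, dense for the uniform norm, each
element being repeated infinitely often. Choose $u_j$ increasing so fast that the intervals
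$[u_j/2,3u_j/2]$ are disjoint, $g_j(y)=1$ for $|y|\geq u_j/(2\log u_j)$, and
$\sup|(1/g_j)'|=o(\log u_j)$. Put
\[
  1/\psi(r)=g_j\big((r-u_j)/\log u_j\big)
\]
on the $j$-th interval, $\psi=1$ elsewhere, and $\pr(T>r)=\exp(-\int_0^r1/\psi)$. Then $\psi'\to0$, so
(\ref{eq:mda}) holds. By Lemma~\ref{lem:window}, each $G_{g_j}$ is a partial limit.

The set of partial limits is invariant under translations. By a diagonal argument, it is closed
under weak convergence to non degenerate laws. It therefore contains $G_g$ for all $g\in\mathcal G$
and, by smoothing, for all positive even step functions $g$ equal to $1$ outside a compact set. Given
a probability measure $\mu=\sum_{i\leq N}w_i\delta_{\theta_i}$, let $g=\theta_i$ on consecutive intervals
of lengths $Cw_i\theta_i^{-\sigma}$ starting from $0$, where $C\sum_iw_i\theta_i^{1-\sigma}=(k-1)/4$. Then
$G_g$ is the law (\ref{eq:class}) with this $\mu$ and $z_0=-\infty$. Translations and limits give all
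the compactly supported $\mu$, with $z_0=-\infty$. Finally, a general $G\in\cC$ is the limit of the laws
associated with $\mu|_{[1/j,j]}+\e^{jz_0}\delta_j$. \qed

\subsection{Limits along the whole sequence}

For $c\geq1$, let $R_{n,c}$ be a random variable with law $\pi_n/c$, where $\pi_n$ is associated with
the critical sequence $x_n(c)$.

\begin{theorem}\label{th:full}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] For some $\alpha_n\in\R$ and $\beta_n>0$, $(D_n-\alpha_n)/\beta_n$ has a non degenerate weak
  limit.
\item[(ii)] For some $\beta_n>0$ and all $z\in\R$,
  \begin{equation}\label{eq:gumbel}
    \lim_{n\to\infty}\pr\Big(\frac{D_n-x_n(1)}{\beta_n}\leq z\Big)=\e^{-\e^{-z}} .
  \end{equation}
\item[(iii)] For each $c\geq1$, there are constants $\beta_n(c)$ such that $\psi(R_{n,c})/\beta_n(c)\to1$
  in probability.
\end{enumerate}
In this case the limit in (i) is of Gumbel type, and (\ref{eq:gumbel}) holds with $\beta_n=\beta_n(1)$.
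\end{theorem}

\begin{corollary}\label{cor:yes}
The convergence (\ref{eq:gumbel}) holds with $\beta_n=\psi(x_n(1)/2)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\psi(r+t\psi(r))/\psi(r)\to1$ as $r\uparrow r^*$, uniformly for $0\leq t\leq k\log(r/\psi(r))$;
\item[(b)] $\psi$ is equivalent to a nonincreasing function.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:no}
Let $0<\epsilon<1$ and assume that, for large $r$,
\[
  \pr(T>r)=\exp\{-r-\epsilon\,(\log r)\sin(r/\log r)\}.
\]
Then (\ref{eq:mda}) holds, but no affine normalization of $D_n$ has a non degenerate weak limit.
\end{corollary}

\begin{corollary}\label{cor:old}
Assume that $r^*=\infty$ and that (\ref{eq:old}) holds. Let $n\pr(\|X\|>a_n)\to1$, $b_n=\psi(a_n)$,
$\ell_n=\log(a_n/b_n)$ and
\[
  d_n=\frac{k-1}2\ell_n-\log\ell_n-\log C_k,\qquad
  C_k=(k-1)\frac{2^{k-4}\Gamma(k/2)}{\sqrt\pi}\prod_{j>k}(1-\lambda_j)^{1/2}.
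\]
Then $(D_n-2a_n)/b_n+d_n$ converges weakly to the standard Gumbel law.
\end{corollary}

\paragraph{Comments}
\begin{itemize}
\item Condition (a) drops the diverging factor in front of (\ref{eq:old}). It holds whenever
  $r^*=\infty$ and $\psi$ is regularly varying, because $t\psi(r)=o(r)$ in the stated range. This
  includes all the radii with $\psi\to1$, hence the example of \cite[Remark~1.2]{JJ}.
\item Condition (a) also holds if $\psi'(r)\log(r/\psi(r))\to0$, whereas \cite[Theorem~1.4]{JJ} requires
  this with the square of the logarithm. One logarithm is optimal: in Corollary~\ref{cor:no},
  $\limsup|\psi'(r)|\log(r/\psi(r))\leq\epsilon/(1-\epsilon)^2$, which is arbitrarily small.
\item Condition (b) covers every log-concave elliptical density satisfying (\ref{eq:mda}), with bounded
  support or not. Indeed $T$ then has a log-concave density, hence a nonincreasing mean excess
  function.
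\item For $k=d$, Corollary~\ref{cor:old} agrees with \cite{JJ,DFS}. For $k<d$, the arXiv version of
  \cite[Theorem~3.2]{DFS} has $2d-k-1$ in place of our factor $k-1$. The sum over pairs is truncated
  there near the largest $T_i$, which is far above the largest norm on the scale $b_n$. Its mean then
  includes vectors which are absent from the sample with high probability. As a check, when
  $\lambda_{k+1}\to0$, our $C_k$ tends to the constant of \cite{JJ} in dimension $k$.
\end{itemize}

\subsubsection*{Proof of Theorem~\ref{th:full}}

The usual max-stability argument does not apply, because the diameter of the union of two samples
is not the larger of their diameters. We replace it by the following lemma, proved in
Section~\ref{sec:lemmas}, which describes the effect of multiplying the sample size by $c$. The first
term comes from isolated pairs and the second from clusters. For large real $n$, define $t_n<s_n$ by
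\[
  nP(s_n)=nQ(t_n)=1 .
\]

\begin{lemma}\label{lem:split}
Every critical sequence has a subsequence along which the following holds. There exist $w\geq0$,
$\gamma\in[0,1)$ and $r_n\in(u_n,s_n)$, with $nQ(x_n-r_n)\to0$, such that for each $c\geq1$, uniformly in
$h\geq0$,
\[
  \Lambda_{cn}(x_n+h)=c^2\int_{u_n}^{r_n}\e^{-h/\psi(x_n-r)}\,\pi_n(\dd r)
  +w\,c^{1+\gamma}\,\e^{-h/\psi(s_n)}+o(1).
\]
If $w>0$, then $\psi(t_n)/\psi(s_n)\to\gamma$.
\end{lemma}

We first prove that (ii) and (iii) are equivalent. By Lemma~\ref{lem:shift} and the continuity theorem
for Laplace transforms, (iii) means that
\begin{equation}\label{eq:half}
  \Lambda_n(x_n(c)+\beta_n(c)z)\to c\,\e^{-z},\qquad z\geq0,\ c\geq1 .
\end{equation}
If (ii) holds, Theorem~\ref{th:approx} gives $x_n(c)=x_n(1)-\beta_n(\log c+o(1))$, and (\ref{eq:half})
follows with $\beta_n(c)=\beta_n$. Conversely, (\ref{eq:half}) gives
$x_n(1)=x_n(c)+\beta_n(c)(\log c+o(1))$ and $\beta_n(c)\sim x_n(1/\e)-x_n(1)\sim\beta_n(1)$. Hence
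$\Lambda_n(x_n(1)+\beta_n(1)z)\to\e^{-z}$ for $z>-\log c$. Since $c$ is arbitrary, (ii) holds.

Clearly (ii) implies (i). By Theorem~\ref{th:approx}, (i) implies (ii) if the limit $G$ is of Gumbel
type. We assume that (i) holds with $G$ not of Gumbel type, and derive a contradiction.

\medskip\noindent\emph{Step 1: a functional equation.}
By Theorem~\ref{th:sub}, $G=\e^{-\Lambda}$ has the form (\ref{eq:class}). After a translation, $z_0<0$.
The concavity of $\chi$ gives
\begin{equation}\label{eq:sandwich}
  c\Lambda_n\leq\Lambda_{cn}\leq c^2\Lambda_n,\qquad c\geq1 .
\end{equation}
Put $\alpha_n=\alpha_{\lfloor n\rfloor}$ and $\beta_n=\beta_{\lfloor n\rfloor}$ for real $n$. By
(\ref{eq:sandwich}), $\Lambda_n(\alpha_n+\beta_nz)\to\Lambda(z)$ for $z\neq z_0$ as $n\to\infty$ through
the reals, and $x_n=\alpha_n$ is critical.

From any sequence of reals tending to infinity, extract a subsequence as in Lemma~\ref{lem:split}.
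We may also assume that $\beta_n/\psi(s_n)\to\theta_0\in[0,\infty]$, and that the image of
$\pi_n|_{(u_n,r_n)}$ under $r\mapsto\beta_n/\psi(x_n-r)$ converges weakly to a measure $\mu'$ on
$[0,\infty]$. We call such a subsequence good. If $\theta_0=\infty$, the term containing $w$ vanishes in
the limit for $h=\beta_nz$, $z>0$, and we reset $w=0$. Taking $c=1$ and using $\Lambda(\infty)=0$, we see
that $\mu'+w\delta_{\theta_0}$ has no mass at $0$ and equals $\mu$ on $(0,\infty)$. Thus, for $z>0$,
\[
  \Lambda_{cn}(\alpha_n+\beta_nz)\to c^2\Lambda(z)-w(c^2-c^{1+\gamma})\e^{-\theta_0z}.
\]
By (\ref{eq:sandwich}), the distribution functions $\exp\{-\Lambda_{cn}(\alpha_n+\beta_n\,\cdot)\}$ are
tight, and their limit points are non degenerate with left endpoint $z_0$. With the normalization
$(\alpha_{cn},\beta_{cn})$ the limit is $G$. By the convergence of types theorem
\cite[Proposition~0.2]{Res}, each limit point is $G(A_c\cdot+B_c)$, where $A_c>0$, $A_cz_0+B_c=z_0$ and
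\begin{equation}\label{eq:func}
  \Lambda(A_cz+B_c)=c^2\Lambda(z)-w(c^2-c^{1+\gamma})\e^{-\theta_0z},\qquad z>0 .
\end{equation}
Since $\Lambda$ is continuous and strictly decreasing on $(z_0,\infty)$, this equation determines $A_c$
and $B_c$ as continuous functions of $c\geq1$, with $A_1=1$. Also, $\beta_n/\beta_{cn}\to A_c$.

\medskip\noindent\emph{Step 2: $w>0$ for every good subsequence.}
Suppose that $w=0$ for one of them. By analyticity, (\ref{eq:func}) extends to $z>z_0$, so
$G(A_cz+B_c)=G^{c^2}(z)$ for all $z$, and $G$ is max-stable. It is not of Gumbel type and $G<1$
everywhere, so it is of Fr\'echet type: $\Lambda(z)=C(z-z_0)^{-a}$. Then $\mu$ has no atom, so $w=0$ and
$A_2=2^{-2/a}$ for all good subsequences. Hence $\beta_{2n}/\beta_n\to2^{2/a}$, and $\beta_n\geq n^{1/a}$
for large $n$ of the form $2^j$. But $T$ has moments of all orders by (\ref{eq:potter}), so
$0\leq D_n\leq2\max_{i\leq n}T_i=o_P(n^{1/a})$. This would make $G$ degenerate.

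\medskip\noindent\emph{Step 3: $\mu$ consists of two atoms.}
By (\ref{eq:func}), the image of $\e^{-\theta B_c}\mu(\dd\theta)$ under $\theta\mapsto A_c\theta$ is
$c^2\mu-w(c^2-c^{1+\gamma})\delta_{\theta_0}$. Since $w_0:=\mu(\{\theta_0\})\geq w>0$, the point
$A_c\theta_0$ is an atom of $\mu$ for every $c$. There are countably many atoms and $A_c$ is continuous,
so $A_c=1$. For $c>1$ we have $B_c\neq0$ by (\ref{eq:sandwich}), hence $z_0=-\infty$. Furthermore,
$\e^{-\theta B_c}=c^2$ for $\mu$-almost every $\theta\neq\theta_0$. As $G$ is not of Gumbel type, it
follows that $\mu=w_0\delta_{\theta_0}+w_1\delta_{\theta_1}$ with $w_1>0$ and $\theta_1\neq\theta_0$.
Comparing the masses at $\theta_0$ gives
\[
  w_0\,c^{2\theta_0/\theta_1}=(w_0-w)c^2+wc^{1+\gamma},\qquad c\geq1 .
\]
Therefore $w=w_0$ and $\theta_0/\theta_1=(1+\gamma)/2<1$. In particular, $\gamma$ is determined by $G$ and
is the same for all good subsequences.

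\medskip\noindent\emph{Step 4: two incompatible growth rates for $\psi$.}
Put $L=-\log P$ and $\omega=\log(P/Q)$. As $r\uparrow r^*$, we have $\omega\to\infty$ and
$\dd\omega/\dd L\to0$. Fix $\bar r\geq r_0$ such that $\omega>0$ on $[\bar r,r^*)$, and define
$\tau(r)=\int_{\bar r}^r\dd L/\omega$. Since $L(s_n)-L(t_n)=\omega(t_n)=:\omega_n$, we have
$\omega\sim\omega_n$ uniformly on $[t_n,s_n]$. Thus, along a good subsequence,
\begin{equation}\label{eq:rate1}
  \tau(s_n)-\tau(t_n)\to1,\qquad \psi(t_n)/\psi(s_n)\to\gamma .
\end{equation}

Since $\mu'(\{\theta_1\})=w_1$, there are sets $J_n\subset(u_n,r_n)$ with $\pi_n(J_n)\geq w_1/2$, on
which $\beta_n/\psi(x_n-r)\to\theta_1$ uniformly. Both $J_n$ and $x_n-J_n$ lie in $(t_n,s_n)$, because
$nQ(x_n-r_n)\to0$. For $r>u_n$ we have $P(r)\leq P(x_n-r)$, so
\[
  \pi_n(\dd r)\leq n^2P(x_n-r)Q(x_n-r)\,\dd L(r).
\]
The $\dd L$-measure of $J_n$ is at most $\omega_n$. Hence some $q_n\in x_n-J_n$ satisfies
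$n^2P(q_n)Q(q_n)\geq w_1/(3\omega_n)$, that is,
$2\{L(s_n)-L(q_n)\}\geq\omega(q_n)-\log(3\omega_n/w_1)$. Consequently,
\begin{equation}\label{eq:rate2}
  \tau(s_n)-\tau(q_n)\geq\tfrac12-o(1),\qquad \psi(q_n)/\psi(s_n)\to\tfrac{1+\gamma}2 .
\end{equation}

Since $\gamma<1$, we have $4\gamma<(1+\gamma)^2$. Choose $b,\epsilon>0$ such that
\[
  2\log\frac2{1+\gamma}<b<b+2\epsilon<\log\frac1\gamma ,
\]
the last term being infinite if $\gamma=0$, and let $F=\log\psi-b\tau$. By (\ref{eq:rate1}) and
(\ref{eq:rate2}),
\begin{equation}\label{eq:contra}
  F(t_n)+\epsilon\leq F(s_n)<\max_{[t_n,s_n]}F
\end{equation}
eventually along every good subsequence, hence for all large real $n$. Now $s_n$ and $t_n$ increase
continuously to $r^*$. By (\ref{eq:contra}), there is $s<r^*$ such that, for every $R\in(s,r^*)$, the
maximum and the minimum of $F$ on $[\bar r,R]$ are attained in $[\bar r,s]$. So $F$ is bounded. The
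first inequality in (\ref{eq:contra}) then gives
$\limsup_{r\uparrow r^*}F+\epsilon\leq\limsup_{r\uparrow r^*}F$, which is impossible. \qed

\subsubsection*{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:yes}]
Let $x_n=x_n(c)$. We check (iii), or equivalently (\ref{eq:half}), with $\beta_n(c)=\psi(u_n)$.

In case (a), let $u_n'=u_n+k\psi(u_n)\log(u_n/\psi(u_n))$. Then $\psi\sim\psi(u_n)$ uniformly on
$[u_n,u_n']$, so $P(u_n')=P(u_n)\phi(u_n)^{2k+o(1)}$. Since $nQ(u_n)\to0$, we have
$nP(u_n)=o(\phi(u_n)^{1-k})$. Thus $\pi_n((u_n',\infty))\leq nP(u_n')\to0$, and (iii) holds.

In case (b), $\psi(r)\leq(1+o(1))\psi(u_n)$ for $r\geq u_n$, so Lemma~\ref{lem:shift} gives
$\Lambda_n(x_n+z\psi(u_n))\leq c\e^{-z}+o(1)$ for $z\geq0$. In Lemma~\ref{lem:split} we must have $w=0$,
because $\liminf\psi(t_n)/\psi(s_n)\geq1$. Taking $h=0$ there shows that $\pi_n((u_n,r_n))\to c$. Since
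$\psi(x_n-r)\geq(1+o(1))\psi(u_n)$ on $(u_n,r_n)$, the same lemma gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no}]
Let $\vartheta(r)=r/\log r$ and $H(r)=r+\epsilon(\log r)\sin\vartheta(r)$. Then
\[
  H'(r)=1+\epsilon\cos\vartheta(r)+o(1),\qquad H''(r)=-\frac{\epsilon\sin\vartheta(r)+o(1)}{\log r}.
\]
So $\psi=1/H'$ satisfies $\psi'\to0$, and (\ref{eq:mda}) holds. Define $u_j$ by $\vartheta(u_j)=2\pi j$.
Locally uniformly in $y$,
\[
  \vartheta(u_j+y\log u_j)=2\pi j+y(1-1/\log u_j)+O(1/u_j).
\]
Since the sine is odd, Lemma~\ref{lem:window} applies with $g(y)=1+\epsilon\cos y$. The measure $\mu$ of
$G_g$ has no atom, so this partial limit is not of Gumbel type. By Theorem~\ref{th:full} and
convergence of types, (i) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:old}]
By \cite[Theorem~2.1]{DFS}, $\pr(\|X\|>r)\sim c_0\phi^{d-k}(r)\pr(T>r)$, with
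$c_0=\frac{\Gamma(d/2)}{\Gamma(k/2)}\prod_{j>k}\{2/(1-\lambda_j)\}^{1/2}$. By (\ref{eq:old}),
$H(a_n+b_ny)=H(a_n)+y+o(1)$ and $\psi(a_n+b_ny)\sim b_n$, uniformly for $y=O(\ell_n)$. With
$x=2a_n+b_n(z-d_n)$ and $r=a_n+b_ny$, we obtain in this range
\[
  nb_np(r)\sim\frac{c_1}{c_0}\,\e^{-y},\qquad nQ(x-r)\sim\frac{c_2\,\e^{y-z}}{c_0C_k\ell_n}.
\]
The values $y>\frac12\log\ell_n$ contribute $o(1)$ to (\ref{eq:Lambda}). The remaining values form an
interval of length equivalent to $(k-1)\ell_n/4$, on which $nQ(x-r)\to0$ uniformly. Hence
\[
  \Lambda_n(x)\to\frac{(k-1)c_1c_2}{4c_0^2C_k}\,\e^{-z}=\e^{-z}.\qedhere
\]
\end{proof}

\section{Other norms and other shapes}\label{sec:gen}

Non uniform angular laws and densities with non elliptical level sets are proposed as extensions in
\cite[Section~5]{DFS}, with examples in dimension two. Our proofs use the geometry only through
(\ref{eq:triangle}), which is true for every norm, and through Lemma~\ref{lem:geom}. In this section,
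$\|\cdot\|$ is a general norm, $D_n$ is the diameter for this norm, and $X=TV$ with $T$ and $V$
independent.

\begin{assumption}\label{ass}
The norm is smooth away from the origin and its unit sphere has positive curvature. The vector $V$
has a continuous positive density on a smooth closed hypersurface $\Sigma$ contained in the unit ball.
The set $\cM=\{v\in\Sigma:\|v\|=1\}$ is a smooth closed submanifold of dimension $k-1\geq1$, and
$\cM=-\cM$. At each point of $\cM$, the Hessian of $1-\|v\|$ on $\Sigma$ has rank $d-k$.
\end{assumption}

\begin{lemma}\label{lem:geomgen}
Under Assumption~\ref{ass}, there exist $c_1,c_2>0$, a probability measure $\varsigma$ on $\cM$, and a
continuous positive function $\zeta$ on $\Sigma$ with $\int\zeta\,\dd\varsigma=1$, with the following
properties. The equivalence (\ref{eq:g1}) holds; (\ref{eq:g2}) holds with $c_2\zeta(v)$ in place of
$c_2$; and the law of $V$ given $\rho(V)<\epsilon$ converges weakly to $\varsigma$ as
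$\epsilon\downarrow0$.
\end{lemma}

\begin{theorem}\label{th:gen}
Let Assumption~\ref{ass} hold. Define $\Lambda_n$ by (\ref{eq:Lambda}), with the constants of
Lemma~\ref{lem:geomgen} and
\[
  \chi(m)=\int_\cM(1-\e^{-m\zeta(v)})\,\varsigma(\dd v).
\]
Then Theorems~\ref{th:approx}, \ref{th:sub} and~\ref{th:full} and Corollaries~\ref{cor:yes}
and~\ref{cor:no} remain true.
\end{theorem}

\paragraph{Comments} If $X$ has a density $f(N(x))$, where $N$ is the smooth gauge of a star body, then
$T=N(X)$ and $V=X/T$ are independent, and $V$ has a continuous positive density on $\{N=1\}$. The
theorem applies as soon as this surface, suitably dilated, touches the unit sphere as in
Assumption~\ref{ass}. This is always so, with $k=d$, when $N$ is the smooth, positively curved norm
used to measure the diameter. The theorem also covers, in every dimension, a direction with any
continuous positive density on the Euclidean sphere.

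\begin{proof}[Proof of Theorem~\ref{th:gen}]
The new function $\chi$ is increasing and concave, $\chi(m)\sim m$ at $0$, and $\chi(\infty)=1$. So only
the proof of Theorem~\ref{th:approx} has to be adapted. The right side of (\ref{eq:t2}) and the
equivalent in (\ref{eq:degree}) are multiplied by $\zeta(v)$, which is bounded away from $0$ and
$\infty$. Steps 1, 2 and 4 are unaffected, and it remains to prove (\ref{eq:mean}).

Fix $\epsilon>0$. Cover the range of $\zeta$ by finitely many disjoint intervals $I$ whose endpoints
have ratio at most $1+\epsilon$ and are not atoms of the law of $\zeta$ under $\varsigma$. The proof of
(\ref{eq:Stail}) gives, uniformly in $r\geq u$,
\[
  \nu(S>r,\ \zeta\in I)=\{\varsigma(\zeta\in I)+o(1)\}\,nP(r)+o(1).
\]
Replace $\zeta$ by the left endpoint of its interval. By concavity, this changes both
$\int_\cO(1-\e^{-\zeta nQ(x-S)})\,\dd\nu$ and $\Lambda_n(x)$ by a factor at most $1+\epsilon$. After this
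replacement, the argument of Step~3, applied to each $I$, shows that the two quantities differ by
$o(1)$. Letting $\epsilon\to0$ gives (\ref{eq:mean}).
\end{proof}

\section{Proof of Lemmas~\ref{lem:geom}, \ref{lem:window}, \ref{lem:split}
  and~\ref{lem:geomgen}}\label{sec:lemmas}

\begin{proof}[Proof of Lemmas~\ref{lem:geom} and~\ref{lem:geomgen}]
The elliptical model satisfies Assumption~\ref{ass} with $\cM=\mathcal S^{k-1}\times\{0\}$, so we start
with the general case. By strict convexity, $\Delta(v,v')=0$ if and only if $v'=-v\in\cM$. In
particular $\rho$ vanishes exactly on $\cM$. At $v_0\in\cM$, the surfaces $\Sigma$ and $-\Sigma$ are both
tangent to the unit sphere. Parametrize $v\in\Sigma$ and $\tilde v\in-\Sigma$ near $v_0$ by the
projections $a$ and $b$ of $v-v_0$ and $\tilde v-v_0$ on the common tangent space. Then
\begin{align*}
  \Delta(v,-\tilde v)&=(1-\|v\|)+(1-\|\tilde v\|)+(\|v\|+\|\tilde v\|-\|v+\tilde v\|)\\
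  &=B_+(a)+B_-(b)+B_0(a-b)+O(|a|^3+|b|^3).
\end{align*}
Here $B_\pm$ are nonnegative quadratic forms whose kernel is the tangent space of $\cM$. The form $B_0$
is a quarter of the Hessian of the norm, and is positive definite.

Thus $\Delta(v_0,\cdot)$ has a unique minimum, which is non degenerate. By compactness and the implicit
function theorem, the same is true of $\Delta(v,\cdot)$ for $v$ near $\cM$, and the minimizer and $\rho$
are smooth functions of $v$ there. By Taylor's formula at the minimizer, the set
$\{\Delta(v,\cdot)-\rho(v)<\epsilon\}$ lies, in local coordinates, between the dilations by
$(1\pm o(1))\sqrt\epsilon$ of an ellipsoid of dimension $d-1$. This ellipsoid depends continuously on
$v$, and the error is uniform. This gives (\ref{eq:g2}) with a continuous positive coefficient.

The quadratic part of $\rho$ at $v_0$ is $B_+(a)+\min_b\{B_-(b)+B_0(a-b)\}$. It lies between $B_+$ and
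$B_++B_-$, so its kernel is the tangent space of $\cM$. In tubular coordinates around $\cM$, the normal
sections of $\{\rho<\epsilon\}$ are therefore, in the same sense, ellipsoids of dimension $d-k$ dilated
by $\sqrt\epsilon$. Integration over $\cM$ gives (\ref{eq:g1}) and the measure $\varsigma$. We write the
coefficient of (\ref{eq:g2}) as $c_2\zeta$ with $\int\zeta\,\dd\varsigma=1$, and extend $\zeta$ from a
neighborhood of $\cM$ to $\Sigma$. This proves Lemma~\ref{lem:geomgen}.

It remains to compute the constants in the elliptical case. For $w,w'\in\mathcal S^{d-1}$,
\[
  4-\|Aw+Aw'\|^2=\|w-w'\|^2+\sum_{j>k}(1-\lambda_j)(w_j+w_j')^2 .
\]
By symmetry we may take $v_0=(1,0,\dots,0)$. In the coordinates $w_j,w_j'$, $j\geq2$, the quadratic
part of $\Delta(Aw,-Aw')$ is
\[
  \sum_{j=2}^d\Big\{\frac{2-\lambda_j}4\Big(w_j'-\frac{\lambda_j}{2-\lambda_j}w_j\Big)^2
  +\frac{1-\lambda_j}{2-\lambda_j}\,w_j^2\Big\}.
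\]
So the first ellipsoid has semi-axes $2(2-\lambda_j)^{-1/2}$, $2\leq j\leq d$, and the second has
semi-axes $\{(2-\lambda_j)/(1-\lambda_j)\}^{1/2}$, $j>k$. The unit ball of $\R^j$ has volume
$\pi^{j/2}/\Gamma(1+j/2)$ and $\mathcal S^{j-1}$ has area $2\pi^{j/2}/\Gamma(j/2)$. This gives $\zeta=1$ on
$\cM$ and the values of $c_1$ and $c_2$ stated in Section~\ref{sec:two}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Write $u=u_j$ and $\ell=\log u$. By assumption, locally uniformly in $y$,
\begin{equation}\label{eq:flat}
  Q(u-y\ell)\,p(u+y\ell)\sim c_1c_2\,\e^{-2H(u)}\,u^{-(2d-k-1)/2}\,g^\sigma(y).
\end{equation}
Choose integers $n=n_j\to\infty$ such that $n^2\ell\int_0^{y_g}Q(u-y\ell)p(u+y\ell)\,\dd y\to1$. Then
$n^2P(u)Q(u)$ is of exact order $1/\ell$, and $Q(u)/P(u)$ is of exact order $u^{-(k-1)/2}$. Hence
\[
  nP(u)=u^{(k-1)/4+o(1)},\qquad nQ(u)=u^{-(k-1)/4+o(1)} .
\]
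Moreover $H(u\pm y\ell)-H(u)=\pm\ell\{\int_0^yg+o(1)\}$. By the definition of $y_g$, for small
$\epsilon>0$,
\begin{equation}\label{eq:cut}
  nQ(u-(y_g-\epsilon)\ell)\to0,\qquad nP(u+(y_g+\epsilon)\ell)\to0 .
\end{equation}
For fixed $z\in\R$,
\[
  \Lambda_n(2u+z)=n\ell\int_{-z/(2\ell)}^\infty\chi(nQ(u-y\ell))\,p(u+y\ell+z)\,\dd y ,
\]
and $p(u+y\ell+z)\sim\e^{-zg(y)}p(u+y\ell)$ locally uniformly in $y$. The range $y>y_g+\epsilon$
contributes $o(1)$, by (\ref{eq:cut}) and (\ref{eq:unif}). The range $|y-y_g|\leq\epsilon$ contributes
$O(\epsilon)$, by (\ref{eq:flat}) and $\chi(m)\leq m$. On the remaining range, (\ref{eq:cut}) allows us to
replace $\chi(m)$ by $m$. Letting $j\to\infty$ and then $\epsilon\to0$, we obtain
$\Lambda_n(2u+z)\to-\log G_g(z)$. Theorem~\ref{th:approx} concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Put $\gamma_n=\psi(t_n)/\psi(s_n)$, $y_n=(x_n-s_n-t_n)/\psi(s_n)$ and
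\[
  m_n(y)=nQ(x_n-s_n-y\psi(s_n))=\frac{Q(t_n-\psi(t_n)(y-y_n)/\gamma_n)}{Q(t_n)} .
\]
By Helly's theorem, along a subsequence, the increasing affine functions $(y-y_n)/\gamma_n$ converge
pointwise in $[-\infty,\infty]$. By (\ref{eq:unif}) and monotonicity, $m_n(y)$ converges to the
exponential $m(y)$ of their limit. Since $nP(u_n)\to\infty$, we have $(s_n-u_n)/\psi(s_n)\to\infty$.
Also $n\psi(s_n)p(s_n+y\psi(s_n))\to\e^{-y}$, pointwise and, by Scheff\'e's lemma, in $L^1(-K,\infty)$
for each $K$. Fatou's lemma gives
\[
  w:=\int_\R\chi(m(y))\,\e^{-y}\,\dd y\leq\sup_n\Lambda_n(x_n)<\infty .
\]
A pointwise limit of affine functions is either affine, or infinite except at one point at most. The
finiteness of $w$ thus leaves three cases:
\begin{itemize}
\item $m=0$; then $w=0$, and we put $\gamma=0$;
\item $m(y)=\e^{(y-y_0)/\gamma}$ with $y_0\in\R$ and $\gamma=\lim\gamma_n\in(0,1)$;
\item $m$ jumps from $0$ to $\infty$ at some $y_0\in\R$; then $\gamma:=\lim\gamma_n=0$.
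\end{itemize}
In each case, $\int_\R\chi(c\,m(y-\eta))\e^{-y}\dd y=wc^\gamma\e^{-\eta}$ for $c\geq1$ and $\eta\geq0$.

For fixed $K$, $c$ and $\eta$,
\[
  cn\int_{s_n-K\psi(s_n)}^\infty\chi\big(cnQ(x_n+\eta\psi(s_n)-r)\big)\,p(r)\,\dd r
  \to c\int_{-K}^\infty\chi(c\,m(y-\eta))\,\e^{-y}\,\dd y .
\]
Choose $K_n\to\infty$ so slowly that $r_n=s_n-K_n\psi(s_n)>u_n$ and that, with $K_n$ in place of $K$, the
left side tends to $wc^{1+\gamma}\e^{-\eta}$ for all rational $c\geq1$ and $\eta\geq0$. By monotonicity in
$c$ and $\eta$, this convergence holds for every $c\geq1$, uniformly in $\eta\geq0$. With
$\eta=h/\psi(s_n)$, this is the second term in the lemma.

Since $nP(r_n)\to\infty$, (\ref{eq:mono}) gives $nQ(x_n-r_n)\to0$. Thus, uniformly for $r\in(u_n,r_n)$,
we have $nQ(x_n-r)\to0$ and $x_n-r\to r^*$. By (\ref{eq:unif}), uniformly for these $r$ and for
$h\geq0$,
\[
  c\,\chi(cnQ(x_n+h-r))=\{c^2\e^{-h/\psi(x_n-r)}+o(1)\}\,\chi(nQ(x_n-r)).
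\]
Integrating against $np(r)\,\dd r$ gives the first term. We have integrated over $r>u_n$, whereas the
integral defining $\Lambda_{cn}(x_n+h)$ starts at $u_n+h/2$. On $(u_n,u_n+h/2)$ we have
$x_n+h-r\geq u_n$, so the difference is at most $c^2n^2P(u_n)Q(u_n)$. This tends to zero by
Lemma~\ref{lem:crit}.
\end{proof}

\end{document}
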